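\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title[Winding number and acceleration]{Winding number, acceleration and the
Thouless formula without large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For analytic quasi-periodic Schr\"odinger operators with complex potential,
Wang, Wang, You and Zhou identified the winding number with Avila's acceleration
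and obtained a Thouless formula. Both results follow from their theorem that the
Dirichlet determinants grow at the Lyapunov rate whenever that rate is positive.
We give a short proof of these three theorems in full generality. It is based on
recurrence of the Oseledets directions and on the Remez inequality, and uses
neither a large deviation theorem nor the arithmetic of the frequency.
\end{abstract}

\maketitle

\section{Introduction}

Consider on $\ell^2(\Z)$ the operators
\begin{equation}\label{op}
(H(z)\psi)_n=\psi_{n+1}+\psi_{n-1}+v(z+n\alpha)\psi_n ,\qquad z\in\T^d_h .
\end{equation}
Here $\T^d=\R^d/(2\pi\Z)^d$, and $v$ is a complex-valued holomorphic function on
$\T^d_h=\{x+\ii y: x\in\T^d,\ \max_j|y_j|<h\}$. Throughout, $\alpha$ is
rationally independent relative to the period:
$\langle k,\alpha\rangle\notin2\pi\Z$ for $k\in\Z^d\setminus\{0\}$.

For $E\in\CC$, the Schr\"odinger cocycle and its transfer matrices are
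\[
A(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix},\qquad
M_n(z)=A(z+n\alpha)\cdots A(z+\alpha),
\]
and the Lyapunov exponent is
\[
L(E,\ii y)=\lim_{n\to\infty}\frac1{(2\pi)^d}\int_{\T^d}
\frac1n\log\|M_n(x+\ii y)\|\,\dd x .
\]
When $d=1$, the right and left derivatives $\omega^\pm(E,\ii y)$ of this convex
function of $y$ are Avila's accelerations \cite{Av}.

Let $H_n(z)$ be the restriction of \eqref{op} to $\{1,\dots,n\}$ with Dirichlet
boundary conditions, and put
\[
f_n(E,z)=\det(H_n(z)-E).
\]
Wang, Wang, You and Zhou \cite{WWYZ} described the zeros of $f_n$ in each of its
two variables. Theorems \ref{wind}--\ref{growth} below are their three main
theorems. The contribution of this note is a simpler proof.

\subsection{Winding number and acceleration}
For $d=1$ the winding numbers are defined by
\[
\nu_n(E,\ii y)=\frac{-1}{2\pi\ii n}\int_0^{2\pi}
\frac{\partial_xf_n(E,x+\ii y)}{f_n(E,x+\ii y)}\,\dd x,\qquad
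\nu^\pm(E,\ii y)=\lim_{\epsilon\to0^\pm}\lim_{n\to\infty}
\nu_n(E,\ii(y+\epsilon)).
\]
The integral is a principal value if $f_n$ has zeros on the path. We write
$\Sigma_{v,y}$ for the spectrum of $H(x+\ii y)$, which does not depend on $x$.

\begin{theorem}\label{wind}
Let $d=1$ and $|y|<h$. Whenever $L(E,\ii y)>0$, the winding numbers exist and
\[
\nu^+(E,\ii y)=\omega^+(E,\ii y),\qquad \nu^-(E,\ii y)=\omega^-(E,\ii y).
\]
For $E\notin\Sigma_{v,y}$ these four numbers coincide.
\end{theorem}

The identity was found by Liu, Zhou and Chen \cite{LZC} through a physical
argument. For strongly Diophantine $\alpha$, Han and Schlag \cite{HS} proved the
corresponding count of zeros with an error term.

\subsection{Density of states and Thouless formula}
Let $\mathcal N_n^{z}$ be the normalized counting measure of the eigenvalues of
$H_n(z)$, with algebraic multiplicities. Let $m$ be Lebesgue measure on $\CC$.

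\begin{theorem}\label{dos}
Let $d\ge1$ and $\max_j|y_j|<h$, and assume $m\{E: L(E,\ii y)=0\}=0$.
\begin{enumerate}
\item For a.e.\ $x\in\T^d$, the measures $\mathcal N_n^{x+\ii y}$ converge
weakly to $\mathcal N^{\ii y}:=\frac1{2\pi}\Delta L(\cdot,\ii y)$, the Laplacian
being taken in the sense of distributions.
\item For every $E\in\CC$,
$\displaystyle L(E,\ii y)=\int_\CC\log|\zeta-E|\,\dd\mathcal N^{\ii y}(\zeta)$.
\end{enumerate}
\end{theorem}

For self-adjoint operators the formula was proved in \cite{AvS,CS}. Goldsheid
and Khoruzhenko \cite{GK} treated complex i.i.d.\ potentials.

\subsection{The common source, and the method of proof}
Both theorems are consequences of the next one.

\begin{theorem}\label{growth}
Let $d\ge1$ and $\max_j|y_j|<h$, and assume $L(E,\ii y)>0$. Then
\[
\frac1n\log|f_n(E,x+\ii y)|\longrightarrow L(E,\ii y)
\]
for a.e.\ $x\in\T^d$, and in $L^p(\T^d)$ for $1\le p<\infty$. In particular, the
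averages over $x$ converge to $L(E,\ii y)$.
\end{theorem}

Under arithmetic conditions on $\alpha$ this goes back to Goldstein and Schlag
\cite{GS}; see also Geng and Tao \cite{GT}. The proof in \cite{WWYZ} extends the
scheme of \cite{GS} to all frequencies. It starts from Bourgain's
multi-frequency large deviation theorem and his rate of convergence for the
Lyapunov exponent \cite{Bo}. It then passes from $\|M_n\|$ to $f_n$ through a
uniform upper bound, a lemma on three determinants, Cartan's estimate in several
variables, a BMO splitting lemma and the John--Nirenberg inequality.

We work with the Oseledets directions instead. Up to sign, $f_n$ is a corner
entry of $M_n$, so it has the size of $M_n$ unless one of these directions is
close to a coordinate axis. If an invariant direction lies on the same axis at
two times, the determinant of the interval between them vanishes. By analyticity
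this has probability zero. So by Poincar\'e recurrence even a single visit has
probability zero, and this gives convergence in measure. The Remez inequality
turns that into convergence in mean, which is all that Theorem \ref{wind} needs.
Almost everywhere convergence comes from a quantitative form of the same
recurrence argument and a second use of the Remez inequality.

Several ingredients are borrowed. The link between two near-visits to an axis
and a small determinant is the mechanism of the three-determinant lemma of
\cite{GS}. There it is applied to the singular directions of $M_n$, which are
only approximately invariant. Lemma \ref{nonzero} is a qualitative form of
another argument of \cite{GS}. Estimating a matrix product through the position
of its expanding and contracting directions is standard for random matrices; see
for example \cite{AS}. Sections \ref{s:wind} and \ref{s:dos} are short versions
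of the deductions in \cite{WWYZ}, the second of which follows \cite{Wi,GK}.

\begin{remark}
We do not recover the rates in the auxiliary large deviation estimate
\cite[Theorem 3.1]{WWYZ}; the three theorems do not need them. The exceptional
sets in that estimate depend on $n$, but their measures are bounded in terms of
an arithmetic scale $K$, which can grow arbitrarily slowly with $n$. Summing
over $K$, as is done there, appears to control only one $n$ for each $K$.
Section \ref{s:ae} proves almost everywhere convergence of the full sequence.
\end{remark}

\section{Preliminary}

We write $Tx=x+\alpha$, and $\mes$ for the Haar probability measure on $\T^d$.
Both $T$ and $T^2$ are ergodic.

\subsection{Schr\"odinger cocycles}
Fix $E$ and put $P_n=(-1)^nf_n(E,\cdot)$, with $P_0=1$ and $P_{-1}=0$.
Expansion of the determinant and induction give, for $n\ge1$,
\begin{equation}\label{entries}
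P_n=(E-v\circ T^n)P_{n-1}-P_{n-2},\qquad
M_n(x)=\begin{pmatrix}P_n(x)&-P_{n-1}(Tx)\\P_{n-1}(x)&-P_{n-2}(Tx)\end{pmatrix}.
\end{equation}

\begin{theorem}[Oseledets \cite{Os}]\label{ose}
If $L=L(E,0)>0$, there is a measurable basis of unit vectors $u(x),s(x)$ of
$\CC^2$ such that, for a.e.\ $x$, we have $M_n(x)u(x)\in\CC u(T^nx)$ and
$M_n(x)s(x)\in\CC s(T^nx)$ for all $n\geq1$, and
\[
\|M_n(x)u(x)\|=\e^{nL+o(n)},\qquad \|M_n(x)s(x)\|=\e^{-nL+o(n)},\qquad
\|M_n(x)\|=\e^{nL+o(n)} .
\]
\end{theorem}

\subsection{Global theory}
The following facts are used only in Section \ref{s:wind}. The proof of Theorem
\ref{wind} needs items (2) and (3) only for its last assertion.

\begin{theorem}\label{global}
Let $d=1$.
\begin{enumerate}
\item \cite[Theorem 5]{Av} The function $y\mapsto L(E,\ii y)$ is convex and
piecewise affine, with integer slopes.
\item \cite[Theorem 6]{Av} The cocycle $(\alpha,A(\cdot+\ii y))$ is uniformly
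hyperbolic if and only if this function is positive and affine near $y$.
\item \textup{(\cite{GJYZ}, after \cite{Jo})} This cocycle is uniformly
hyperbolic if and only if $E\notin\Sigma_{v,y}$.
\end{enumerate}
\end{theorem}

\subsection{The Remez inequality}
Let $p$ be a real polynomial of degree at most $k$, let $I$ be an interval, and
let $S\subset I$ have Lebesgue measure $|S|>0$. The classical inequality of
Remez \cite{Re} gives
\begin{equation}\label{remez}
\sup_I|p|\le\big(4|I|/|S|\big)^k\sup_S|p| .
\end{equation}
Versions for analytic functions are well known \cite{Br,NSV}. We need one whose
exponent improves on small cubes, so we include a proof. It uses the usual
Blaschke factorization.

\begin{lemma}\label{small}
There are $C,c>0$, depending only on $d$ and $h$, with the following property.
Let $F$ be holomorphic on $\T^d_h$ with $|F|\le\e^N$, where $N>0$. Let
$Q\subset[0,2\pi)^d$ be a cube containing a point $x_0$ with $|F(x_0)|\ge1$. Then
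\[
\mes\{x\in Q:|F(x)|\le\e^{-t}\}\le C\big(\tfrac12\mes Q\big)^{1+ct/N}
\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
First let $g$ be holomorphic in the unit disc, with $|g|\le\e^N$ and
$|g(0)|\ge1$. We claim that for $0<\rho<1$ the set
$S=\{r\in[0,\rho^2]:|g(r)|\le\e^{-t}\}$ satisfies
\begin{equation}\label{disc}
|S|\le4\e^3\rho^{2+t/N}.
\end{equation}
Put $\kappa=N/\log(1/\rho)$. Let $z_1,\dots,z_k$ be the zeros of $g$ in
$|z|<\rho$, and write $g(z)=G(z)\prod_j\frac{z_j-z}{1-\bar z_jz}$. The maximum
principle gives $|G|\le\e^N$. Since $1\le\rho^k|G(0)|$, we have $k\le\kappa$ and
$|G(0)|\ge1$. Harnack's inequality for the nonnegative harmonic function
$N-\log|G|$ in $|z|<\rho$ gives
\[
\log|G(0)|-\log|G(r)|\le\frac{2\rho}{1-\rho}N\le2\kappa,\qquad 0\le r\le\rho^2 .
\]
As $|1-\bar z_jr|\le2$, it follows that
$|g(r)|\ge|g(r)/g(0)|\ge\e^{-3\kappa}|p(r)|$, where $p(r)=\prod_j(1-r/z_j)$. If
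$|S|>0$, then \eqref{remez} for $\operatorname{Re}p$ yields
$1=p(0)\le(4\rho^2/|S|)^\kappa\e^{3\kappa-t}$. This is \eqref{disc}.

The map $\tau(\zeta)=\tanh(\pi\zeta/4h)$ sends the strip
$|\operatorname{Im}\zeta|<h$ conformally onto the unit disc, and it is
bi-Lipschitz on $[0,2\pi\sqrt d]$. Let $D=\operatorname{diam}Q$ and
$\rho^2=\tau(D)$. For a unit vector $\theta\in\R^d$, apply \eqref{disc} to
$g(z)=F(x_0+\tau^{-1}(z)\theta)$. We get
\[
\big|\{r\in[0,D]:|F(x_0+r\theta)|\le\e^{-t}\}\big|\le CD\rho^{t/N}.
\]
In polar coordinates about $x_0$, the set in the lemma therefore has measure at
most $C\rho^{t/N}\mes Q$. Finally, $\log\rho/\log(\frac12\mes Q)$ is a positive
continuous function of $\mes Q\in(0,1]$, with limit $1/(2d)$ at $0$. Hence
$\rho\le(\frac12\mes Q)^c$ for some $c>0$.
\end{proof}

\section{Growth of the determinants}\label{s:growth}

Replacing $v$ by $v(\cdot+\ii y)$ and decreasing $h$, we may assume that $y=0$
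and that $v$ is bounded. With $\Lambda=|E|+\sup|v|+2$ we then have
$|P_n|\le\|M_n\|\le\Lambda^n$ on $\T^d_h$. In this section $L=L(E,0)>0$, and
constants may depend on $d,h,v,\alpha,E$. Theorem \ref{growth} consists of the
following two statements.

\begin{proposition}\label{mean}
$\frac1n\log|P_n|\to L$ in $L^p(\T^d)$ for $1\le p<\infty$.
\end{proposition}

\begin{proposition}\label{ae}
$\frac1n\log|P_n|\to L$ almost everywhere.
\end{proposition}

Their proofs are in Sections \ref{s:mean} and \ref{s:ae}. Both rest on the next
two lemmas.

\subsection{The Oseledets directions avoid the axes}

\begin{lemma}\label{nonzero}
For every $k\ge1$, $P_{k-1}\ne0$ almost everywhere.
\end{lemma}

\begin{proof}
Otherwise $P_{k-1}\equiv0$ by analyticity. Then \eqref{entries} gives
$P_{k-2}=-P_k$ and $M_k=\operatorname{diag}(P_k,P_k\circ T)$. Since $\det M_k=1$,
we have $P_k\circ T=1/P_k$. So $P_k$ is $T^2$-invariant, hence constant, hence
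$\pm1$. Thus $M_k\equiv\pm I$, which contradicts $L>0$.
\end{proof}

Let $w=(w_1,w_2)$ be either of the vector fields $u,s$ of Theorem \ref{ose}.
Then $M_k(x)w(x)=\lambda w(T^kx)$ for some $|\lambda|\le\Lambda^k$. By
\eqref{entries}, the first coordinate of this identity gives the key inequality
\begin{equation}\label{key}
|P_{k-1}(Tx)|\,|w_2(x)|\le\Lambda^k\big(|w_1(x)|+|w_1(T^kx)|\big),\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{axes}
Both coordinates of $u$ and of $s$ are nonzero almost everywhere.
\end{lemma}

\begin{proof}
Suppose that $Z=\{w_1=0\}$ has positive measure. By Poincar\'e recurrence, so
does $Z\cap T^{-k}Z$ for some $k\ge1$. On this set $|w_2|=1$, so
$P_{k-1}(Tx)=0$ by \eqref{key}, contrary to Lemma \ref{nonzero}. Hence
$w_1\neq0$ a.e. The second coordinate of $M_1(x)w(x)$ is $w_1(x)$, so also
$w_2(Tx)\ne0$ a.e.
\end{proof}

\subsection{Proof of Proposition \ref{mean}}\label{s:mean}
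Since $|P_n|\le\|M_n\|$, we have $\limsup\frac1n\log|P_n|\le L$ a.e. For the
lower bound, write $\binom10=a(x)u(x)+b(x)s(x)$. Here $a(x)\ne0$ a.e., because
$s_2(x)\ne0$. Applying $M_n(x)$ and taking the first coordinate, we obtain
\begin{equation}\label{lower}
|P_n(x)|\ge|a(x)|\,\|M_n(x)u(x)\|\,|u_1(T^nx)|-|b(x)|\,\|M_n(x)s(x)\| .
\end{equation}
Fix $0<\epsilon<L/3$ and define
\begin{equation}\label{sets}
\begin{split}
\mathcal A_n&=\{x:|u_1(T^nx)|<\e^{-\epsilon n}\},\\
\mathcal G_l&=\{x:\text{for every $n\ge l$, either $x\in\mathcal A_n$ or }
|P_n(x)|\ge\e^{n(L-2\epsilon)}\}.
\end{split}
\end{equation}
By \eqref{lower} and Theorem \ref{ose}, the sets $\mathcal G_l$ increase to a
set of full measure. By Lemma \ref{axes},
$\mes\mathcal A_n=\mes\{|u_1|<\e^{-\epsilon n}\}\to0$. Since
$|P_n|\ge\e^{n(L-2\epsilon)}$ on $\mathcal G_n\setminus\mathcal A_n$ and
$\epsilon$ is arbitrary, $\frac1n\log|P_n|\to L$ in measure.

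In particular $\max_{\T^d}|P_n|\ge1$ for large $n$. Together with Lemma
\ref{nonzero}, this gives $\delta\in(0,1]$ with $\max_{\T^d}|P_{k-1}|\ge\delta$
for all $k\ge1$. Apply Lemma \ref{small} to $F=P_{k-1}/\delta$, with
$N=k\log(\Lambda/\delta)$ and $Q=[0,2\pi)^d$. We get $C_1,c_1>0$ such that
\begin{equation}\label{loj}
\mes\{|P_{k-1}|\le\eta\}\le C_1\eta^{c_1/k}\qquad\text{for all }k\ge1,\ \eta>0 .
\end{equation}
(For $\eta>\delta$ this is trivial once $C_1\ge\delta^{-c_1}$.) Consequently,
for all $n\ge1$ and $t\ge0$,
\[
\tfrac1n\log|P_n|\le\log\Lambda,\qquad
\mes\{\tfrac1n\log|P_n|\le-t\}\le C_1\e^{-c_1t/2}.
\]
So $\frac1n\log|P_n|$ is bounded in every $L^p$, $p<\infty$. As it converges in
measure, it converges in every such $L^p$. \qed

\subsection{Proof of Proposition \ref{ae}}\label{s:ae}
With \eqref{loj} at hand, the recurrence argument becomes quantitative.

\begin{lemma}\label{tail}
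$\mes\{|u_1|<\e^{-t}\}=O(t^{-1}\log t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Call this set $B$, and let $t$ be large, so that $|u_2|\ge\frac12$ on $B$. By
\eqref{key}, $|P_{k-1}(Tx)|\le4\Lambda^k\e^{-t}$ on $B\cap T^{-k}B$. Hence
\eqref{loj} gives $\mes(B\cap T^{-k}B)\le C_2\e^{-c_1t/k}$, with
$C_2=C_1(4\Lambda)^{c_1}$. By inclusion--exclusion, for every integer $R\ge1$,
\[
1\ge\mes\bigcup_{j=1}^RT^{-j}B\ge R\mes B-C_2R^2\e^{-c_1t/R}.
\]
For $R=\lfloor c_1t/(2\log t)\rfloor\le t$ we have $R^2\e^{-c_1t/R}\le1$. Thus
$\mes B\le(1+C_2)/R$.
\end{proof}

Fix $\epsilon$ and the sets \eqref{sets}. By Lemma \ref{tail},
$\delta_n:=2^{d+1}\mes\mathcal A_n=O(n^{-1}\log n)$. This bound just fails to be
summable. We gain a power of $\delta_n$ from Lemma \ref{small}, using the
Calder\'on--Zygmund stopping time as in \cite{JN}.

Let $n$ be so large that $\delta_n\le1$. Let $\mathcal Q_n$ be the family of
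maximal dyadic subcubes of $[0,2\pi)^d$ in which $\mathcal A_n$ has density
greater than $2^{-d-1}$. These cubes are disjoint, and by Lebesgue's density
theorem they cover $\mathcal A_n$ up to a null set. Each has a parent in which
the density is at most $2^{-d-1}$. Therefore
\begin{equation}\label{cz}
\sum_{Q\in\mathcal Q_n}\mes Q\le\delta_n,\qquad
\mes(\mathcal A_n\cap Q)\le\tfrac12\mes Q\quad\text{for }Q\in\mathcal Q_n .
\end{equation}
Call $Q\in\mathcal Q_n$ \emph{good} if $|P_n|\ge\e^{n(L-2\epsilon)}$ at some
point of $Q$. Let $\mathcal D_n$ be the set of points of good cubes at which
$|P_n|\le\e^{n(L-3\epsilon)}$. In each good cube, apply Lemma \ref{small} to
$F=\e^{-n(L-2\epsilon)}P_n$, with $N=n\log\Lambda$ and $t=\epsilon n$. Writing
$\beta=c\epsilon/\log\Lambda>0$, we obtain
\[
\mes\mathcal D_n\le C\sum_{Q\in\mathcal Q_n}(\mes Q)^{1+\beta}
\le C\delta_n^{1+\beta},
\]
which is summable.

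It follows that a.e.\ $x$ has the following three properties. It lies in only
finitely many $\mathcal D_n$. It avoids the null sets
$\mathcal A_n\setminus\bigcup\mathcal Q_n$. For some $l$, it belongs to
$\mathcal G_l$ and is a density point of $\mathcal G_l$.

Fix such an $x$ and let $n\ge l$ be large. If $x\notin\mathcal A_n$, then
$|P_n(x)|\ge\e^{n(L-2\epsilon)}$ by \eqref{sets}. If $x\in\mathcal A_n$, then
$x$ lies in some $Q\in\mathcal Q_n$. Since $\mes Q\le\delta_n\to0$, the set
$\mathcal G_l$ fills more than half of $Q$. By \eqref{cz}, $Q$ contains a point
of $\mathcal G_l\setminus\mathcal A_n$, so $Q$ is good. As
$x\notin\mathcal D_n$, we get $|P_n(x)|>\e^{n(L-3\epsilon)}$.

Hence $\liminf\frac1n\log|P_n|\ge L-3\epsilon$ a.e. Let $\epsilon\to0$ along a
sequence, and recall the upper bound from Section \ref{s:mean}. This proves
Proposition \ref{ae}, and with it Theorem \ref{growth}. \qed

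\section{Winding number}\label{s:wind}

\begin{proof}[Proof of Theorem \ref{wind}]
By Lemma \ref{nonzero}, $f_n(E,\cdot)\not\equiv0$. So the function
\[
J_n(t)=\frac1{2\pi n}\int_0^{2\pi}\log|f_n(E,x+\ii t)|\,\dd x
\]
is continuous on $(-h,h)$, and only a discrete set of circles
$\operatorname{Im}z=t$ contains zeros of $f_n$. For all other $t$, the
Cauchy--Riemann equation $\partial_t\log|f_n|=-\partial_x\arg f_n$ gives
$J_n'(t)=\nu_n(E,\ii t)$. By the argument principle, $\nu_n(E,\ii t)$ is a
nondecreasing step function of $t$; at a jump, the principal value is the mean
of the two one-sided limits. Therefore, for small $\epsilon>0$,
\begin{equation}\label{squeeze}
\frac{J_n(y+\epsilon)-J_n(y)}{\epsilon}\le\nu_n(E,\ii(y+\epsilon))
\le\frac{J_n(y+2\epsilon)-J_n(y+\epsilon)}{\epsilon}.
\end{equation}

By Theorem \ref{global}(1), $L(E,\ii t)$ is positive and affine, with slope
$\omega^+(E,\ii y)$, on some interval $[y,y+\epsilon_0]$. On this interval
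$J_n(t)\to L(E,\ii t)$ by Proposition \ref{mean}. For $2\epsilon\le\epsilon_0$,
both outer terms of \eqref{squeeze} thus tend to $\omega^+(E,\ii y)$. So
$\nu^+(E,\ii y)$ exists and equals $\omega^+(E,\ii y)$. The same argument to the
left of $y$ gives $\nu^-(E,\ii y)=\omega^-(E,\ii y)$.

If $E\notin\Sigma_{v,y}$, then $L(E,\ii y)>0$ and
$\omega^+(E,\ii y)=\omega^-(E,\ii y)$ by Theorem \ref{global}(2) and (3).
\end{proof}

\begin{remark}
For Theorem \ref{wind} alone, Section \ref{s:growth} can be reduced to the
inequality \eqref{lower}, at the price of using more of the global theory. By
Theorem \ref{global}(2), the cocycle is uniformly hyperbolic in the strip
$y<\operatorname{Im}z<y+\epsilon_0$. Its invariant lines depend holomorphically
on $z$ there \cite[Section 2]{Av}. Neither coordinate axis is invariant under
$A$, so $u_1$ and $s_2$ have isolated zeros. For all but countably many $t$ they
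are therefore bounded away from zero on $\operatorname{Im}z=t$. On such a circle
\eqref{lower} gives $|P_n|\ge c\|M_n\|$ for large $n$, so
$J_n(t)\to L(E,\ii t)$. Since $\nu_n$ is monotone, convergence on this dense set
of $t$ suffices. A related argument for the trace of $M_n$ appears in
\cite{CZZ}.
\end{remark}

\section{Density of states}\label{s:dos}

\begin{proof}[Proof of Theorem \ref{dos}]
Write $L(E)=L(E,\ii y)$. This function is subharmonic \cite{CS}, being the
decreasing limit of the averages of $2^{-j}\log\|M_{2^j}(\cdot+\ii y)\|\ge0$. By
hypothesis it is positive $m$-a.e. So Theorem \ref{growth} and Fubini's theorem
show that, for a.e.\ $x$,
\[
p_n(E):=\int_\CC\log|\zeta-E|\,\dd\mathcal N_n^{x+\ii y}(\zeta)
=\frac1n\log|f_n(E,x+\ii y)|\longrightarrow L(E)\qquad\text{for $m$-a.e.\ }E .
\]
Fix such an $x$. The probability measures $\mathcal N_n^{x+\ii y}$ are all
supported in the disc $|\zeta|\le2+\max|v(\cdot+\ii y)|$. By Minkowski's
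inequality, $(p_n)$ is bounded in $L^2_{\rm loc}(\CC)$. Hence $p_n\to L$ in
$L^1_{\rm loc}(\CC)$.

Let $\mathcal N$ be any weak limit point of these measures, and put
$p(E)=\int\log|\zeta-E|\,\dd\mathcal N(\zeta)$. For $\varphi\in C_c(\CC)$ the
convolution $\varphi*\log|\cdot|$ is continuous. So along the corresponding
subsequence,
\[
\int\varphi\,p_n\,\dd m=\int(\varphi*\log|\cdot|)\,\dd\mathcal N_n^{x+\ii y}
\longrightarrow\int(\varphi*\log|\cdot|)\,\dd\mathcal N=\int\varphi\,p\,\dd m .
\]
Thus $p=L$ almost everywhere. Both functions are subharmonic, so $p=L$
everywhere. It follows that
$\mathcal N=\frac1{2\pi}\Delta p=\frac1{2\pi}\Delta L$. The limit point is
therefore unique, which proves (1) by weak compactness. The identity $p=L$
is (2).
\end{proof}

\end{document}
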